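# The Chern Numbers and the Algebraic Reduction of Compact Complex Manifolds with vanishing second Betti Number

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study what the condition $b_2(X)=0$ imposes on a compact complex manifold $X$ of dimension $n\ge 3$. It forces the Chern numbers involving $c_1$ to vanish. We prove that for odd $n$ it forces no further linear relation between Chern numbers, and that for even $n$ the only possible further relation is $\chi(X,\mathcal O_X)=0$. We also determine the fields of meromorphic functions of manifolds with $b_2=0$: they are exactly the function fields of projective manifolds of irregularity zero.

## Introduction

Campana, Demailly and Peternell [CDP98] investigated compact complex threefolds with $b_2(X)=0$. They stated that a non-constant meromorphic function on such a threefold forces $c_3(X)=0$, and deduced restrictions on the algebraic reduction. The complex structure on $S^6$ of Alpöge and Claude [Al26] is a counterexample to that statement; see also [En26], [Pe26]. Viaclovsky [Vi26] has since found complex structures of algebraic dimension $0$ on $S^6$ and on all connected sums of copies of $S^3\times S^3$.

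So in dimension 3 the one Chern number which survives the condition $b_2=0$ need not vanish. In dimension $n$ there survives one Chern number $c_{i_1}\cdots c_{i_k}$ for every partition of $n$ into parts $i_j\ge 2$. They all vanish on Hopf and Calabi–Eckmann manifolds, and products of threefolds contribute a single direction, when $3$ divides $n$. We show that, with at most one exception, these numbers are linearly independent.

**Theorem A**

*Let $n\ge 3$, and let $\Phi$ be a linear combination of the Chern numbers $c_{i_1}\cdots c_{i_k}$ of degree $n$ with all $i_j\ge 2$. Assume that $\Phi(X)=0$ for every simply connected compact complex $n$-fold $X$ with $b_2(X)=0$. If $n$ is odd, then $\Phi=0$. If $n$ is even, then $\Phi$ is a multiple of the Todd genus (with $c_1$ set equal to $0$).*

**Corollary**

*Every Chern number of degree $n\ge3$ not involving $c_1$ is non-zero on some simply connected compact complex $n$-fold with $b_2=0$. For even $n$ the same is true of the signature.*

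Our examples carry a holomorphic action of the circle. For manifolds with such an action and $b_2=0$ the Todd genus does vanish (4.2), so within this class Theorem A is optimal. We have not been able to decide whether the Todd genus vanishes on all manifolds with $b_2=0$.

The second result treats the algebraic reduction, which [CDP98] considers for threefolds. Here the dimension of $X$ is arbitrary.

**Theorem B**

*Let $V$ be a projective manifold. There is a compact complex manifold $X$ with $b_2(X)=0$ whose field of meromorphic functions is $\mathbb C(V)$ if and only if $H^1(V,\mathcal O_V)=0$.*

For Theorem A we start from the construction of Viaclovsky [Vi26], which builds on Engel's description [En26] of the example of [Al26]. One glues the two ends of a degenerating family of annuli by an automorphism of the base. One then exchanges an elliptic curve for a Hopf manifold, an operation going back to Tsuji [Ts84]. Both steps, and the idea of removing $H^2$ by an automorphism without invariant classes, are taken from the three-dimensional case in [Vi26]. In sections 1 and 2 we carry them out in any dimension, with explicit coordinates for the exchange.

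Two further points give the Theorem. First, abelian varieties as bases yield manifolds with non-zero Milnor number in every dimension $n\ge3$ (section 3). Second, no surface with $b_2=0$ can serve as the generator in dimension 2, but K3 surfaces can be inserted into the base. This multiplies the cobordism class by that of a K3 surface and keeps $b_2=0$ (section 4). Theorem B is proved in the last section, independently of the rest.

## 1. Preliminaries and a self-glued family of annuli

**1.0 Notations**

(1) Manifolds are connected. Homology and cohomology have rational coefficients unless stated otherwise.

(2) The Milnor number $s_n(X)$ of a compact complex $n$-fold is the integral of the sum of the $n$-th powers of its Chern roots.

(3) We write $\chi_y(X)=\sum_p\chi(X,\Omega^p_X)\,y^p$. Suppose that the circle acts holomorphically on $X$. For a component $F$ of the fixed locus, let $d(F)$ be the number of negative weights on its normal bundle. Then by [Ko70], [AH70]
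$$\chi_y(X)=\sum_F(-y)^{d(F)}\chi_y(F).$$

**1.1 Set-up**

In sections 1 and 2 we fix a compact complex manifold $Y$ of dimension $m\ge2$, an automorphism $g$ of $Y$, a hermitian line bundle $M$ on $Y$, and a holomorphic section $\varphi$ of $M\otimes g^*M^{-1}$. We assume the following.

(1) The group $\pi_1(Y)$ is abelian and $g_*-\mathrm{id}$ is bijective on it. Moreover $1$ is not an eigenvalue of $g^*$ on $H^2(Y)$.

(2) The zero divisor $C$ of $\varphi$ is non-empty, smooth and connected, and $|\varphi|<1/4$.

(3) The automorphism $g$ has a fixed point $p\notin C$ with local coordinates in which $g(z)=(\lambda_1z_1,\dots,\lambda_mz_m)$. There is a holomorphic frame $e$ of $M$ near $p$ such that
$$\varphi=\exp(-r(z))\;e\otimes g^*e^{-1},\qquad r\circ g=r .$$

By (2), the number $r_0=r(0)$ has positive real part.

**(1.2)** In the total space of $M\oplus g^*M^{-1}$ consider the hypersurface
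$$W=\{(y,u,v)\ ;\ uv=\varphi(y)\}.$$
It is smooth because $C$ is. Let $R\subset W$ be the compact region $|u|\le1$, $|v|\le1$. Its boundary is the disjoint union of $\{|u|=1\}$ and $\{|v|=1\}$.

Let $\Sigma\subset M$ be the unit circle bundle. The map $(y,u,v)\mapsto (y,u)$ identifies a neighborhood of the first boundary component with a neighborhood of $\Sigma$, and $R$ lies on the inner side. The map $(y,u,v)\mapsto (g(y),1/v)$ does the same for the second component, and $R$ lies on the outer side. Gluing by these maps we obtain a compact complex manifold $Z$ of dimension $n=m+1$.

The circle acts holomorphically on $Z$ by $(u,v)\mapsto(e^{i\theta}u,e^{-i\theta}v)$. The fixed locus is $\{u=v=0\}\simeq C$, and elsewhere the action is free. The normal bundle of $C$ is
$$N_{C|Z}=M|_C\oplus g^*M^{-1}|_C,\qquad\text{with weights } 1,\,-1. \tag{$*$}$$
The annulus over $p$ closes up to an elliptic curve $E\subset Z$ disjoint from $C$.

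**1.3 Proposition**

*(1) $\pi_1(Z)=\pi_1(Y)\rtimes_g\mathbb Z$. The factor $\mathbb Z$ is generated by any loop in $E$ having intersection number $1$ with $\Sigma$.*

*(2) $H_2(Z)$ is one-dimensional and spanned by $[E]$.*

**Proof.** The function $(|u|-|v|)/(1-|\varphi|)$ identifies $R/S^1$ with $Y\times[-1,1]$. Hence $Q=Z/S^1$ is the mapping torus of $g$.

(1) The submanifold $C$ has real codimension 4 in $Z$ and 3 in $Q$, so removing it changes neither fundamental group. The map $Z\setminus C\to Q\setminus C$ is a circle bundle. Its fiber is null-homotopic, since the action has fixed points. Thus $\pi_1(Z)=\pi_1(Q)$.

(2) By 1.1(1) and the Wang sequence, $b_1(Q)=1$ and $b_2(Q)=0$. The Smith–Gysin sequence [Br72, III.10] contains
$$H^2(Q)\longrightarrow H^2(Z)\longrightarrow H^1(Q,C).$$
As $C$ is connected, $H^1(Q,C)$ injects into $H^1(Q)$. So $b_2(Z)\le1$, and it remains to see that $[E]\ne0$.

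By 1.1(1) there is a closed real 2-form $\omega$ on $Y$ such that $(g^{-1})^*\omega-\omega$ represents $c_1(M)$. Let $\pi:M\to Y$ be the projection. Off the zero section choose a connection form $\vartheta$, with integral $\pm1$ over the circles, such that
$$d\vartheta=\pi^*\big((g^{-1})^*\omega-\omega\big).$$
Let $\beta$ be a function of the norm which passes from $0$ to $1$ across a thin collar of $\Sigma$. Take the form $\pi^*\omega+d(\beta\vartheta)$ on this collar, and the pull-back of $\omega$ by $R\to Y$ outside it. These fit together to a closed form on $Z$ whose integral over $E$ is $\pm1$.

## 2. Exchanging the elliptic curve for a Hopf manifold

**2.1 Proposition**

*There is a compact complex manifold $X$ with a smooth divisor $H$ diffeomorphic to $S^1\times S^{2m-1}$ such that:*

*(1) $X\setminus H\simeq Z\setminus E$, and a sequence in this manifold tends to $H$ if and only if it tends to $E$;*

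*(2) a meridian of $H$ is homotopic in $Z$ to a loop in $E$ having intersection number $\pm1$ with $\Sigma$;*

*(3) the circle action extends to $X$ and has no fixed point on $H$.*

**Proof.** (a) In the frame $e$, the gluing of (1.2) reads $(z,u)\sim(g(z),\exp(r(z))\,u)$. Put $u=\exp(r(z)w)$. The germ of $Z$ along $E$ is then the quotient of the germ of $\mathbb C^m\times\mathbb C$ along $\{0\}\times\mathbb C$ by the two maps
$$\delta(z,w)=(g(z),\,w+1),\qquad \gamma(z,w)=\Big(z,\,w-\frac{2\pi i}{r(z)}\Big).$$
They commute because $r$ is $g$-invariant.

We now divide by $\delta$ first. Fix logarithms $a_j^0$ of the $\lambda_j$. For a large integer $K$ let $a_j=a_j^0+2\pi iK$; in particular $a_j\neq0$. The functions
$$s_j=\exp(-a_jw)\,z_j,\qquad t=\exp(2\pi iw)$$
identify the quotient by $\delta$ with the germ of $\mathbb C^m\times\mathbb C^*$ along $\{0\}\times\mathbb C^*$.

If a non-constant monomial $z^\alpha$ occurs in $r$, then $\lambda^\alpha=1$. So $\sum\alpha_ja_j=2\pi i\,\ell(\alpha)$ with an integer $\ell(\alpha)$, and
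$$z^\alpha=s^\alpha t^{\ell(\alpha)}.$$
If $2\pi K>\max|a_j^0|$, all the $\ell(\alpha)$ are positive. Hence $r$ is a holomorphic function of $(s,t)$ near the origin of $\mathbb C^{m+1}$, equal to $r_0$ on $\{s=0\}$ and on $\{t=0\}$. In the new coordinates
$$\gamma(s,t)=\big(e^{2\pi ia_1/r}s_1,\ \dots,\ e^{2\pi ia_m/r}s_m,\ e^{4\pi^2/r}\,t\big).$$
Thus $\gamma$ extends to a germ of an automorphism at the origin.

Since $\operatorname{Re}r_0>0$, we have $|e^{4\pi^2/r_0}|>1$, and for large $K$
$$|e^{2\pi ia_j/r_0}|=|e^{2\pi ia^0_j/r_0}|\,|e^{4\pi^2/r_0}|^{-K}<1 .$$
So there are constants $0<\kappa_0<\kappa<1$ and a small domain $B=\{|s|<\varepsilon,\ |t|<\varepsilon\}$ with the following property. The maps $\gamma^{\pm1}$ are defined and injective on $B$, and on $B\cup\gamma^{-1}(B)$ the map $\gamma$ multiplies $|s|$ and divides $|t|$ by factors in $[\kappa_0,\kappa]$.

(b) Consider on $B$ the equivalence relation generated by $b\sim\gamma(b)$, for $b$ and $\gamma(b)$ in $B$. Let
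$$N_E=(B\cap\{t\ne0\})/\!\sim,\qquad N_H=(B\cap\{s\ne0\})/\!\sim .$$
Along an orbit $|s|$ decreases and $|t|$ increases. Therefore, on a compact subset of either open set, equivalent points differ by a bounded power of $\gamma$, and the intermediate iterates stay in a compact subset of $B$. So both relations are closed, and both quotients are Hausdorff complex manifolds.

The first contains the curve $E=\{s=0\}/\!\sim$. By (a), a neighborhood $U$ of $E$ in $N_E$ is isomorphic to a neighborhood of $E$ in $Z$. The second contains $H=\{t=0\}/\!\sim$, which is the quotient of $\mathbb C^m\setminus\{0\}$ by a linear contraction. By construction
$$N_E\setminus E=N_H\setminus H .$$

A point of this common part is a finite orbit segment, of length $\nu$ say. We claim that it tends to $E$ exactly when $\nu\to\infty$, and likewise for $H$. The points of $E$ and of $H$ have infinite orbits in $B$, so nearby points have long orbits. Conversely let $\nu\to\infty$.

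- The last point but one of the segment has $\kappa_0^2\varepsilon\le|t|\le\kappa\varepsilon$ and $s\to0$. So its class tends to $E$.
- The second point has $\kappa_0^2\varepsilon\le|s|\le\kappa\varepsilon$ and $t\to0$. So its class tends to $H$.

This proves the claim. Consequently $U'=(U\setminus E)\cup H$ is open in $N_H$, and $X=(Z\setminus E)\cup U'$ is a compact Hausdorff complex manifold satisfying (1).

(c) A meridian of $H$ is a circle in the variable $t$. It corresponds to the deck transformation $\delta$, which gives (2).

The circle action is generated by the holomorphic vector field
$$u\frac{\partial}{\partial u}=\frac1r\frac{\partial}{\partial w}=\frac1r\Big(2\pi i\,t\frac{\partial}{\partial t}-\sum_j a_js_j\frac{\partial}{\partial s_j}\Big).$$
This field extends to $H$ and has no zero there. The corresponding flow is periodic on a dense subset of $X$, hence everywhere. This gives (3).

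**2.2 Corollary**

*The manifold $X$ is simply connected and $b_2(X)=0$. The fixed locus of the circle action is $C$, with normal bundle $(*)$. Moreover $\chi_y(X)=-y\,\chi_y(C)$; in particular $\chi(X,\mathcal O_X)=0$.*

**Proof.** The curve $E$ has real codimension $2m\ge4$. So $X\setminus H=Z\setminus E$ has the same groups $\pi_1$ and $H_2$ as $Z$.

The group $\pi_1(X)$ is obtained by killing the meridian of $H$. By 1.3(1) and 2.1(2) it is the cokernel of $g_*-\mathrm{id}$ on $\pi_1(Y)$, which is trivial.

Next consider the exact sequence
$$H_2(X\setminus H)\longrightarrow H_2(X)\longrightarrow H_0(H)\longrightarrow H_1(X\setminus H).$$
The last map is injective, because the meridian has infinite order in $H_1(Z,\mathbb Z)$. By 1.3(2), $H_2(X)$ is therefore spanned by a torus obtained by pushing $E$ slightly off itself. By 2.1(1) this torus may be taken inside a tubular neighborhood of $H$. Since $H_2(S^1\times S^{2m-1})=0$, its class is zero.

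The remaining assertions follow from 2.1(3) and 1.0(3).

## 3. The case of an abelian variety

**3.0 Set-up**

Let $T$ be an elliptic curve and $A=T^m$, with $m=n-1\ge2$. Let $g\in GL_m(\mathbb Z)$ be the companion matrix of
$$P(\lambda)=\lambda^2-\lambda-1\quad (m=2),\qquad P(\lambda)=\lambda^{m-2}(\lambda-1)(\lambda-N)+1\quad(m\ge3),$$
where $N$ is a large integer. It acts on $A$ and fixes $p=0$.

For $m\ge3$ and $N\to\infty$, the roots of $P$ can be numbered so that
$$\lambda_1\sim N,\qquad \lambda_2\to1,\qquad \lambda_j^{\,m-2}\sim-1/N\quad(j\ge3). \tag{1}$$
At the small roots $P'(\lambda_j)\sim(m-2)N\lambda_j^{m-3}$. So all roots are simple and $g$ is diagonalisable.

**3.1 Lemma**

*The pair $(A,g)$ satisfies 1.1(1). Condition 1.1(3) holds for all $M$ and $\varphi$ with $\varphi(0)\ne0$.*

**Proof.** Since $P(1)=\pm1$, the map $g_*-\mathrm{id}$ is bijective on $\pi_1(A)$.

The eigenvalues of $g^*$ on $H^2(A)$ are the products $\lambda_i\lambda_j$. For $m=2$ these are $\lambda_1^{\pm2}$ and $-1$. For $m\ge3$ we have $\lambda_2^2\ne1$. By (1) the other products tend to $0$ or $\infty$, except that $\lambda_1\lambda_3\to-1$ when $m=3$. So none equals $1$.

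Take linear coordinates at $0$ diagonalising $g$, and any frame $e$. Define $r=\sum r_\alpha z^\alpha$ by $\varphi=\exp(-r)\,e\otimes g^*e^{-1}$. Replacing $e$ by $\exp(\psi)e$ replaces $r$ by $r+\psi-\psi\circ g$. We take
$$\psi=\sum_{\lambda^\alpha\ne1}\frac{r_\alpha}{\lambda^\alpha-1}\,z^\alpha .$$
Each denominator is a non-zero algebraic integer in a fixed number field. Its conjugates are bounded by $D^{|\alpha|}$ for a constant $D$, and its norm is at least $1$ in absolute value. Hence $|\lambda^\alpha-1|\ge D_1^{-|\alpha|}$ for a constant $D_1$, and $\psi$ converges near $0$. The new function $r$ contains only monomials with $\lambda^\alpha=1$, so it is invariant.

**3.2 Lemma**

*Let $X$ be obtained from data $(A,g,M,\varphi)$ as in (1.1). Put $x=c_1(M)$, $y=-g^*x$ and $c=x+y=[C]$. Then, in terms of intersection numbers on $A$,*
$$s_n(X)=-\sum_{j=1}^m c^j\,(x^{m-j}+y^{m-j})=x^m+y^m-\sum_{j=0}^m\binom{n+1}{j+1}x^{m-j}y^j .$$

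**Proof.** Let $\tau$ be the equivariant parameter. By $(*)$ the equivariant Chern roots of the normal bundle of $C$ are $\xi=x+\tau$ and $\eta=y-\tau$, so $\xi+\eta=c$. The $n$-th powers of the Chern roots of $C$ contribute nothing, as $\dim C=n-2$. The localisation formula [AB84] gives
$$s_n(X)=\int_C\frac{\xi^n+\eta^n}{\xi\eta}=\int_C\Big(\frac{\xi^m}{\eta}+\frac{\eta^m}{\xi}\Big).$$
On $C$ we have $c^m=0$, hence
$$\frac{\xi^m}{\eta}=-\frac{\xi^m-c^m}{\xi-c}=-\sum_{j=0}^{m-1}c^j\xi^{m-1-j}.$$
The same holds with $\xi$ and $\eta$ interchanged. These expressions are polynomial in $\tau$, and setting $\tau=0$ gives the first formula.

The second follows from the polynomial identities
$$\sum_{j=0}^mc^jx^{m-j}=\frac{(x+y)^n-x^n}{y},\qquad \sum_{j=0}^mc^jy^{m-j}=\frac{(x+y)^n-y^n}{x}.$$

**3.3 Proposition**

*For every $n\ge3$ the data $N$, $M$, $\varphi$ can be chosen so that (1.1) holds and $s_n(X)\ne0$.*

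**Proof.** (a) Let
$$\mathcal N=H^2(T)\otimes S^2(\mathbb Q^m)^*\subset H^2(A).$$
This is the span of the pull-backs of a point under the maps $A\to T$ given by integral linear forms. It is stable under $g^*$, and its ample classes are Zariski dense in $\mathcal N\otimes\mathbb C$.

The map $x\mapsto c=x-g^*x$ is an automorphism of $\mathcal N$. So the right hand side of (3.2) is a homogeneous polynomial $F(x)$ on $\mathcal N$.

It suffices to show that $F$ is not identically zero. Indeed, we can then pick $x$ with $F(x)\ne0$ and $c$ ample. After multiplying $x$ by a positive integer, $x=c_1(M)$ and $M\otimes g^*M^{-1}$ is very ample. A general small section $\varphi$ satisfies 1.1(2) and does not vanish at $0$. The other conditions hold by (3.1).

(b) For $m=2$ the first formula of (3.2) gives $F=-3c^2$.

For $m=3$ we have $x^3+y^3=0$, since $g$ preserves intersection numbers. Hence $c^3=3cxy$ and
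$$F=-c\,(c^2-2xy)-3c^3=-\tfrac{10}{3}\,c^3 .$$
In both cases $F\ne0$.

(c) Let $m\ge4$. Choose a basis of eigenvectors of $g^*$ in $(\mathbb C^m)^*$, and let $e_1,\dots,e_m\in\mathcal N\otimes\mathbb C$ be their squares in $S^2(\mathbb C^m)^*$. In the cohomology ring of $A$,
$$g^*e_i=\lambda_i^2e_i,\qquad e_i^2=0,\qquad e_1\cdots e_m\ne0 .$$
Take $x=\sum e_i$. Let $\sigma_j$ be the $j$-th elementary symmetric function of the $\lambda_i^2$. Then
$$x^{m-j}y^j=(-1)^j\,j!\,(m-j)!\;\sigma_j\;e_1\cdots e_m .$$
Since $\sigma_m=1$, the second formula of (3.2) becomes
$$\frac{F(x)}{e_1\cdots e_m}=m!\,\big(1+(-1)^m\big)-(n+1)!\sum_{j=0}^m\frac{(-1)^j\sigma_j}{(j+1)(n-j)} .$$
By (1), $\sigma_1\sim\sigma_2\sim N^2$, and the other $\sigma_j$ are $o(N^2)$. After division by $(n+1)!\,N^2$ the right hand side therefore tends to
$$\frac1{2m}-\frac1{3(m-1)}=\frac{m-3}{6m(m-1)}\ne0 .$$
So $F\neq0$ for large $N$.

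For each $n\ge3$ we fix a manifold as in (3.3) and call it $X_n$.

## 4. The Main Theorem and Examples

We use the following result of McMullen [Mc02]. There is a K3 surface $S$ with an automorphism $h$ such that:

- the characteristic polynomial of $h^*$ on $H^2(S)$ is irreducible of degree 22;
- $h$ has a Siegel disk, so that near some fixed point it is conjugate to a diagonal linear map.

The surface $S$ is not projective, but we shall need no divisor on it. We put $X_2=S$. Then $c_1(X_2)=0$, $s_2(X_2)=-48$ and $\chi(X_2,\mathcal O)=2$.

**4.1 Proposition**

*For all $n\ge3$ and $k\ge0$ there is a simply connected compact complex manifold $X_{n,k}$ with $b_2=0$ which has the same Chern numbers as $X_n\times S^k$. It carries a non-trivial holomorphic circle action.*

**Proof.** Let $(A,g,M,\varphi)$ be the data defining $X_n$. Take $Y=A\times S^k$, where $S^k$ is the $k$-fold product of $S$, with the automorphism $g\times h\times\dots\times h$. Pull back $M$ and $\varphi$ from $A$.

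Since $S$ is simply connected, $\pi_1(Y)=\pi_1(A)$ and $H^2(Y)=H^2(A)\oplus H^2(S)^{\oplus k}$. So 1.1(1) holds. Condition 1.1(2) is clear, the divisor being $C\times S^k$. Condition 1.1(3) holds at the point formed by $0\in A$ and the centers of the Siegel disks, since $r$ depends only on the coordinates of $A$.

Let $X_{n,k}$ be the manifold given by (2.1). By (2.2) it is simply connected with $b_2=0$. Its fixed locus is $C\times S^k$, and the equivariant normal bundle is pulled back from $C$. These are also the fixed point data of $X_n\times S^k$, with the circle acting on the first factor. By the localisation formula the Chern numbers agree.

**4.2 Proposition**

*Let $X$ be a compact complex manifold with $b_2(X)=0$ and a non-trivial holomorphic circle action. Then $\chi(X,\mathcal O_X)=0$.*

This is a special case of a theorem of Hattori [Ha78]; the argument is short.

**Proof.** As $b_2(X)=0$, the equivariant first Chern class is a multiple of $\tau$. So the sum of the weights is the same on all fixed components. Reversing the action if necessary, we may assume that it is $\le0$. Then every fixed component has a negative weight, and 1.0(3) gives $\chi_0(X)=0$.

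**4.3 Theorem**

*Let $n\ge3$. Attach to an $n$-fold the vector of its Chern numbers not involving $c_1$. The vectors of the simply connected compact complex $n$-folds with $b_2=0$ and a non-trivial holomorphic circle action span the whole space if $n$ is odd. They span the hyperplane $\chi(\mathcal O)=0$ if $n$ is even.*

**Proof.** For a partition $I=(i_1,\dots,i_l)$ of $n$ into parts $\ge2$, let $X_I=X_{i_1}\times\dots\times X_{i_l}$. All the Milnor numbers $s_i(X_i)$ are non-zero. By Thom's theorem [MS74, 16.7] the full systems of Chern numbers of the $X_I$ are linearly independent. As $c_1(X_I)=0$ rationally, the attached vectors are linearly independent too. Their number is the dimension of the space, so they form a basis.

Suppose that $I$ has a part $\ge3$. Write $I=(n_1,\dots,n_r,2,\dots,2)$, with $n_j\ge3$ and $k$ parts equal to $2$. By (4.1), $X_I$ has the same Chern numbers as
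$$X_{n_1,k}\times X_{n_2}\times\dots\times X_{n_r}.$$
This manifold is simply connected, has $b_2=0$ and carries a circle action.

For odd $n$ this accounts for the whole basis. For even $n$ it accounts for all basis vectors except one. By (4.2) the span lies in the kernel of the Todd genus, and this kernel is a hyperplane since the Todd genus of $X_{(2,\dots,2)}$ is $2^{n/2}$. So the span equals the kernel.

Theorem A follows at once.

**4.4 Example**

Since $C$ is an ample divisor in an abelian variety of dimension $n-1$,
$$c_n(X_n)=\chi_{\rm top}(C)=(-1)^nC^{n-1}\ne0 .$$
For $n=4$ the equation $\chi(X_4,\mathcal O)=0$ reads $3c_2^2=c_4$. Thus
$$c_4(X_4)=C^3,\qquad c_2^2(X_4)=C^3/3,\qquad \operatorname{sign}(X_4)=C^3/3 .$$
This gives again $s_4=2c_2^2-4c_4=-\frac{10}3C^3$, in agreement with (3.3).

**4.5 Proof of the Corollary**

For odd $n$ the assertion on Chern numbers is contained in Theorem A.

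Let $n\ge4$ be even. In the Todd polynomial with $c_1=0$, the coefficients of $c_n$ and of $c_2^{n/2}$ are $\pm B_n/n!$ and $\pm(n-1)B_n/n!$, where $B_n\neq0$ is the Bernoulli number. So no monomial is a multiple of the Todd genus, and Theorem A applies.

Finally, by (4.4) the manifold $X_{4,k}$ has signature $(-16)^kC^3/3\neq0$.

**4.6 Example**

Multiply $X_l$, $l\ge3$, by $a$ copies of the six-sphere of [Al26], which has algebraic dimension 1. For every $a\ge0$ and every $n\ge3a+3$ we obtain a simply connected $n$-fold with $b_2=0$, $c_n\ne0$ and algebraic dimension at least $a$.

## 5. On the algebraic reduction of manifolds with $b_2(X)=0$

In this section we prove Theorem B. For a character $\rho$ of the fundamental group, $\mathbb C_\rho$ denotes the associated local system. We begin with a standard observation.

**5.1 Lemma**

*Let $X$ be a compact manifold.*

*(1) If $b_2(X)=0$, then $\dim H^1(X,\mathbb C_\rho)=b_1(X)-1$ for all $\rho\ne1$ near $1$.*

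*(2) Let $\xi\in H^1(X,\mathbb R)$ satisfy $\xi\cup H^1(X,\mathbb R)\ne0$, and let $\rho_t=\exp(t\xi)$. Then $\dim H^1(X,\mathbb C_{\rho_t})\le b_1(X)-2$ for small real $t\ne0$.*

**Proof.** Near $\rho=1$ the twisted cohomology is computed by a complex
$$H^0(X,\mathbb C)\longrightarrow H^1(X,\mathbb C)\longrightarrow H^2(X,\mathbb C)\longrightarrow\cdots$$
whose differentials are holomorphic in $\rho$ and vanish at $1$. Their derivatives at $1$ are given by the cup product.

For $\rho\ne1$ the first differential is injective. The second is zero in case (1), and non-zero in case (2).

**5.2 Proposition**

*Let $X$ be a compact complex manifold with $b_2(X)=0$, and let $V$ be a smooth projective model of its algebraic reduction. Then $H^1(V,\mathcal O_V)=0$.*

**Proof.** (a) Choose a smooth modification $X'\to X$ on which the algebraic reduction becomes a holomorphic map $f:X'\to V$. Its fibers are connected. Put $G=\pi_1(X')=\pi_1(X)$.

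Let $V^0\subset V$ be a dense Zariski open set over which $f$ is a differentiable fiber bundle. The group $\pi_1(f^{-1}(V^0))$ maps onto $G$. So the fundamental group of a general fiber has as image a finitely generated normal subgroup $\Gamma\subset G$, and we have surjections
$$\pi_1(V^0)\longrightarrow G/\Gamma\longrightarrow\pi_1(V).$$

The kernel of the composite is normally generated by meridians of the divisors in $V\setminus V^0$. Each such divisor is dominated by a divisor in $X'$. Hence a positive power of its meridian is trivial in $G/\Gamma$. So the kernel of $G/\Gamma\to\pi_1(V)$ is generated by elements of finite order. It follows that
$$H^1(G/\Gamma,\mathbb C_\rho)=H^1(V,\mathbb C_\rho) \tag{2}$$
for every character $\rho$ of $\pi_1(V)$.

(b) Suppose that $H^1(V,\mathcal O_V)\ne0$. Let $\xi$ be the class of the real part of a non-zero holomorphic 1-form on $V$. Since $V$ is Kähler, its cup product with the imaginary part is non-zero. Put $\rho_t=\exp(t\xi)$ for real $t$. Note that $b_1(X)\ge b_1(V)\ge2$.

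Fix a character $\rho$ of $G$. The characters $\rho_t$ are trivial on $\Gamma$, so the inflation-restriction sequence reads
$$0\longrightarrow H^1\big(G/\Gamma,\,H^0(\Gamma,\mathbb C_{\rho\rho_t})\big)\longrightarrow H^1(X,\mathbb C_{\rho\rho_t})\longrightarrow\big(H^1(\Gamma,\mathbb C_\rho)\otimes\mathbb C_{\rho_t}\big)^G. \tag{3}$$
The $G$-module $H^1(\Gamma,\mathbb C_\rho)$ has finite dimension, so it contains only finitely many characters. Hence the last term of (3) vanishes for all but finitely many $t$.

Assume first that $\Gamma$ has non-zero image in $H_1(X,\mathbb Q)$. Take $\rho$ near $1$ and non-trivial on $\Gamma$. Then the first term of (3) vanishes too. So $H^1(X,\mathbb C_{\rho\rho_t})=0$ for small $t\neq0$, contradicting 5.1(1).

In the remaining case $b_1(X)=b_1(V)$, by (2). Take $\rho=1$. For small $t\neq0$, (2), (3) and (5.1) give
$$b_1(V)-1=\dim H^1(X,\mathbb C_{\rho_t})=\dim H^1(V,\mathbb C_{\rho_t})\le b_1(V)-2,$$
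which is absurd.

The converse uses principal torus bundles, in the manner of Calabi and Eckmann; see [Hö93].

**5.3 Proposition**

*Let $V$ be a projective manifold with $H^1(V,\mathcal O_V)=0$. Then $\mathbb C(V)$ is the field of meromorphic functions of a compact complex manifold with $b_2=0$.*

**Proof.** If $\dim V\le1$, a suitable Hopf surface will do. Otherwise we may assume, after blowing up a point, that $h^{1,1}(V)$ is even.

Write $H^{1,1}(V)=P'\oplus\overline{P'}$ and put $P=H^{2,0}(V)\oplus P'$. Then $H^2(V,\mathbb C)=P\oplus\overline P$. So $\Lambda=H_2(V,\mathbb Z)/\text{torsion}$ is a lattice in $P^*$, and $\mathbb T=P^*/\Lambda$ is a compact complex torus.

Choose a class in $H^2(V,\Lambda)$ inducing the projection $H_2(V,\mathbb Z)\to\Lambda$. Its image in
$$H^2(V,\mathcal O_V)\otimes P^*=\operatorname{Hom}\big(P,H^{0,2}(V)\big)$$
is zero, because elements of $P$ have no $(0,2)$-part. By the exponential sequence it is the characteristic class of a holomorphic principal $\mathbb T$-bundle $X\to V$.

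In the Leray spectral sequence, $d_2:H^1(\mathbb T)\to H^2(V)$ is bijective. Hence $d_2$ is injective on $H^2(\mathbb T)=\Lambda^2H^1(\mathbb T)$. Since $b_1(V)=0$, we obtain $b_1(X)=b_2(X)=0$.

In particular $\operatorname{Pic}^0(X)$ is a vector space. The compact torus $\mathbb T$ therefore fixes the class of every line bundle, and so acts on every complete linear system. This action is trivial, since a holomorphic map from $\mathbb T$ to a projective linear group is constant. Thus all divisors on $X$ are invariant. Applied to the level sets of a meromorphic function, this shows that the function comes from $V$.

Propositions 5.2 and 5.3 together give Theorem B.

**5.4 Remark**

The manifolds of (5.3) have vanishing Chern numbers. We do not know which function fields occur if one asks in addition that $c_n(X)\ne0$.
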